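\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ad}{{\rm ad}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lp}{\mathfrak{p}}

\begin{document}

\title[CPA-structures on perfect Lie algebras]{Commutative post-Lie algebra
structures on perfect Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Burde and Moens that a perfect Lie algebra
carries no nonzero CPA-structure (commutative post-Lie algebra structure). It consists
in expanding one product and reading off a symmetry. The proof also covers perfect
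subalgebras, and is valid in any dimension and in any characteristic other than two.
\end{abstract}

\maketitle

\section{Introduction}

Post-Lie algebras go back to the work of Vallette on operads and partition posets
\cite{VAL}. They also occur in geometry, where Burde, Dekimpe and Vercammen \cite{BDV}
used them to describe affine actions on Lie groups. The commutative ones, called
CPA-structures, were singled out by Burde and Dekimpe \cite{BD}, who proved that they
vanish on complex semisimple Lie algebras and conjectured the same for perfect Lie
algebras. Burde and Moens \cite[Theorems 3.3 and 3.4]{BM} confirmed this. They showed
more generally that $\Lp\cdot\Lg=0$ for every perfect subalgebra $\Lp$ of a
finite-dimensional complex Lie algebra $\Lg$ with a CPA-structure. Their proof uses a
decomposition of inner CPA-structures, Levi's theorem, Whitehead's first lemma and the
representation theory of $\mathfrak{sl}_2$.

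Loop algebras were later treated in \cite{BZ}, and modular Lie algebras in \cite{BM2}.
Bajo, Benayadi and Oubba \cite{BBO} showed, again by structure theory, that even the
symmetric biderivations of a finite-dimensional perfect Lie algebra vanish in
characteristic zero. The simplest earlier proof known to us, and the closest to ours, is
due to Abdelwahab, Abdurasulov and Kaygorodov \cite[Proposition 3 and Corollary 4]{AAK}.
They discovered that every CPA-structure satisfies
\[
[\Lg,\Lg]\cdot(\Lg\cdot\Lg)=0,
\]
and observed that the theorem follows at once, in any dimension. All the difficulty then
lies in this identity. They establish it by exhibiting $4[w,z]\cdot(x\cdot y)$ as a linear
combination of $22$ instances of the axioms, which the reader has to expand and cancel.

Our contribution is a direct reason for the identity, which makes this verification
unnecessary. One of the axioms can be read as a product rule. Applied to
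$x\cdot(y\cdot(z\cdot z))$, with the factors in a suitable order, it leads to five terms
whose sum is visibly symmetric in $x$ and $y$. Hence $[x,y]$ annihilates all squares, and
so all products.

In section $2$ we recall the axioms. In section $3$ we prove the identity, see Lemma
\ref{key}, and deduce the results of Burde and Moens, see Theorems \ref{perfect} and
\ref{sub}. Only the axioms are used. Section $4$ is a supplement, in which we prove a
second identity, found by computer and stated without proof in \cite{AAK}.

\section{Preliminaries}

Unless stated otherwise, $K$ is a field of characteristic different from $2$. Lie
algebras are defined over $K$ and may have infinite dimension. A Lie algebra $\Lg$ is
{\em perfect} if $[\Lg,\Lg]=\Lg$, and {\em metabelian} if $[[\Lg,\Lg],[\Lg,\Lg]]=0$.
The following notion is taken from \cite{BD}.

\begin{defi}
A bilinear product $x\cdot y$ on a Lie algebra $\Lg$ is a {\em CPA-structure} if all
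$x,y,z\in\Lg$ satisfy
\begin{align}
x\cdot y & = y\cdot x, \label{com}\\
[x,y]\cdot z & = x\cdot(y\cdot z)-y\cdot(x\cdot z), \label{rep}\\
x\cdot[y,z] & = [x\cdot y,z]+[y,x\cdot z]. \label{der}
\end{align}
\end{defi}

For subspaces $U,V\subseteq\Lg$ we write $U\cdot V$ for the span of all $u\cdot v$ with
$u\in U$ and $v\in V$. The structure is {\em trivial} if $\Lg\cdot\Lg=0$, and
{\em nondegenerate} if $x\cdot\Lg=0$ holds only for $x=0$.

Moving one term to the other side turns \eqref{rep} into a product rule:
\begin{equation}\label{rule}
x\cdot(u\cdot v)=[x,u]\cdot v+u\cdot(x\cdot v).
\end{equation}
So $x$ acts on the first factor by the bracket, and on the second factor by the product.
Because of \eqref{com} we are free to choose which factor comes first.

\section{CPA-structures on perfect Lie algebras}

We begin with the new proof of the identity of \cite{AAK}.

\begin{lem}\label{key}
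Every CPA-structure on a Lie algebra $\Lg$ satisfies $[\Lg,\Lg]\cdot(\Lg\cdot\Lg)=0$.
\end{lem}

\begin{proof}
Let $x,y,z\in\Lg$. By \eqref{rule} and commutativity,
\[
y\cdot(z\cdot z)=z\cdot[y,z]+(y\cdot z)\cdot z.
\]
Multiply by $x$ and apply \eqref{rule} to both summands, with the factors in the order
written. Then expand $x\cdot[y,z]$ by \eqref{der}. This gives
\begin{align*}
& x\cdot(y\cdot(z\cdot z))\\
&\quad = [x,z]\cdot[y,z]+z\cdot(x\cdot[y,z])+[x,y\cdot z]\cdot z+(y\cdot z)\cdot(x\cdot z)\\
&\quad = [x,z]\cdot[y,z]+(x\cdot z)\cdot(y\cdot z)
   +z\cdot\bigl([x\cdot y,z]+[y,x\cdot z]+[x,y\cdot z]\bigr).
\end{align*}
The last line is symmetric in $x$ and $y$. Hence $[x,y]\cdot(z\cdot z)=0$ by \eqref{rep}.
The squares span $\Lg\cdot\Lg$, since $2\,u\cdot v=(u+v)\cdot(u+v)-u\cdot u-v\cdot v$.
\end{proof}

The theorem of Burde and Moens now follows as in \cite[Corollary 4]{AAK}.

\begin{thm}\label{perfect}
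A perfect Lie algebra $\Lg$ admits only the trivial CPA-structure.
\end{thm}

\begin{proof}
By \eqref{rep} and Lemma \ref{key} we have
\[
\Lg\cdot\Lg=[\Lg,\Lg]\cdot\Lg\subseteq\Lg\cdot(\Lg\cdot\Lg)
=[\Lg,\Lg]\cdot(\Lg\cdot\Lg)=0. \qedhere
\]
\end{proof}

Perfect subalgebras require no extra effort.

\begin{thm}\label{sub}
Every CPA-structure on a Lie algebra $\Lg$ satisfies $[[\Lg,\Lg],[\Lg,\Lg]]\cdot\Lg=0$.
In particular, $\Lp\cdot\Lg=0$ for each perfect subalgebra $\Lp$ of $\Lg$.
\end{thm}

\begin{proof}
For $a,b\in[\Lg,\Lg]$ and $z\in\Lg$, both terms on the right hand side of
$[a,b]\cdot z=a\cdot(b\cdot z)-b\cdot(a\cdot z)$ vanish by Lemma \ref{key}. If $\Lp$ is
perfect, then $\Lp=[[\Lp,\Lp],[\Lp,\Lp]]\subseteq[[\Lg,\Lg],[\Lg,\Lg]]$.
\end{proof}

\begin{cor}
A Lie algebra with a nondegenerate CPA-structure is metabelian.
\end{cor}

This is immediate from Theorem \ref{sub}. In \cite[Corollaries 2.15 and 3.5]{BM} such a
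Lie algebra was shown to be solvable, and to be metabelian when the structure is inner.

The characteristic entered only in the last sentence of the proof of Lemma \ref{key}.
The following example, for which we claim no novelty, shows that the restriction is needed.

\begin{ex}
If $K$ has characteristic $2$, then $x\cdot y=[x,y]$ is a non-trivial CPA-structure on
the perfect Lie algebra $\mathfrak{sl}_3(K)$.
\end{ex}

Here the bracket is commutative, and both \eqref{rep} and \eqref{der} reduce to the
Jacobi identity.

\begin{rem}
In the language of Leger and Luks \cite{LL}, the rule \eqref{rule} says that $\ad(x)$ is a
generalized derivation of the algebra $(\Lg,\cdot)$. The expansion in Lemma \ref{key}
follows the familiar proof that generalized derivations are closed under commutators. The
one additional idea is to interchange the two factors between the actions of $y$ and $x$.
\end{rem}

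\section{CPA-structures and the lower central series}

A footnote to \cite[Proposition 3]{AAK} records one more identity. It was found with the
program Albert, and its proof was omitted because of its length. It is not needed for the
results above, but Lemma \ref{key} allows us to check it by hand.

\begin{prop}
Every CPA-structure on a Lie algebra $\Lg$ satisfies $[\Lg\cdot\Lg,[\Lg,[\Lg,\Lg]]]=0$.
\end{prop}

\begin{proof}
Let $c\in[\Lg,\Lg]$, $m\in\Lg\cdot\Lg$ and $y\in\Lg$. By \eqref{der} we have
$y\cdot c\in[\Lg,\Lg]$, so that $m\cdot c=m\cdot(y\cdot c)=0$ by Lemma \ref{key}. Hence
\eqref{der} and \eqref{rep} give
\begin{equation}\label{mm}
[m,c\cdot y]=c\cdot[m,y]=m\cdot(y\cdot c)-y\cdot(m\cdot c)=0.
\end{equation}

Write $L(x)(y)=x\cdot y$. By \eqref{der} each $L(x)$ is a derivation of $\Lg$, and hence so
is $D=L(z)-\ad(z)$ for every $z\in\Lg$. By \eqref{rep} we have
\[
y\cdot Dx=y\cdot(z\cdot x)+x\cdot(z\cdot y)-z\cdot(x\cdot y).
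\]
This is symmetric in $x$ and $y$, so that $L(y)D=L(Dy)$ is again a derivation. If $P$, $Q$
and $PQ$ are derivations, then expanding $PQ[u,v]$ in two ways shows that
$[Pu,Qv]=[Pv,Qu]$. Therefore
\[
[y\cdot u,\,z\cdot v-[z,v]]=[y\cdot v,\,z\cdot u-[z,u]]
\]
for all $u,v,y,z\in\Lg$. If $z$ or $v$ lies in $[\Lg,\Lg]$, then $[y\cdot u,z\cdot v]$ and
$[y\cdot v,z\cdot u]$ vanish by \eqref{mm}, and there remains
\[
[y\cdot u,[z,v]]=[y\cdot v,[z,u]].
\]
Taking $(z,v)=(c,x)$ shows that $[y\cdot u,[x,c]]$ is symmetric in $u$ and $x$. Taking
$(z,v)=(x,c)$ shows that it equals $[y\cdot c,[x,u]]$, which is skew-symmetric in $u$ and
$x$. So it is zero.
\end{proof}

\end{document}
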